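\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\pTq}{p_T^{\rm quant}}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\df}{\text{d}}
\newcommand{\vb}{\bar{v}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Tracing back quenched jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantile matching estimates the transverse momentum ($p_T$) that a heavy-ion jet had before it was quenched, but it is exact only if energy loss preserves the $p_T$ ordering of jets.
We show how to remove $p_T$ migration when it does not.
The additional input is the rapidity of the other jet in a di-jet event, whose allowed range is set by the initial $p_T$ before the plasma acts.
We treat the hard scattering at leading order and let the energy loss fluctuate arbitrarily.
Under explicit conditions on the parton densities, we prove that a bounded weight in this rapidity selects quark or gluon jets born with any prescribed smooth spectrum.
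This determines the joint distribution of final $p_T$ and substructure at fixed initial $p_T$, for each flavor, with no boson tag and no quenching model.
For $p_T\ll\sqrt{s}$ there is a closed form: a weighted nuclear modification factor generates all cumulants of the logarithmic energy loss, and the mean loss is a shift in average rapidity between heavy-ion and proton-nucleus collisions.
These cumulants require no knowledge of parton densities, flavor fractions, or the number of binary collisions.
\end{abstract}

\maketitle

Jets produced in heavy-ion collisions lose a sizable part of their energy to the quark-gluon plasma, and their modification is one of the main sources of information about its short-distance structure.
The first di-jet measurements at the Large Hadron Collider established this loss and also revealed a second fact: the directions of the jets are only mildly affected~\cite{ATLAS10,CMS11,Collimation}.

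Interpreting such measurements is difficult because jets are selected by their final transverse momentum $p_T$, while the natural comparison is between jets with the same initial momentum.
Brewer, Milhano, and Thaler~\cite{BMT} addressed this by matching heavy-ion (AA) and proton-proton (pp) jets at equal cumulative cross-section.
Their procedure assigns each AA jet a proxy $\pTq$ for its unquenched momentum, with $Q_{\rm AA}=p_T/\pTq$, and it is exact for monotonic energy loss.
It has since been related to optimal transport~\cite{KMT}, calculated analytically~\cite{TT}, and tested with medium response~\cite{ALMS,Silva}.
Two limitations have remained.
The procedure cannot undo fluctuations~\cite{BMT}, and it cannot resolve energy loss as a function of substructure, since matching in two variables at once is underdetermined~\cite{ALMS}.
Other approaches use rare boson-tagged events~\cite{BBR}, networks trained on a quenching model~\cite{DPT}, special features of energy correlators~\cite{AHKV}, or fits in which the effect of the medium has an assumed functional form~\cite{HPW,QRSZ,FT}.

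In this Letter, we lift both limitations using ordinary di-jet events.
Each of the two jets serves in turn as the ``probe,'' with rapidity $y$.
Of its ``partner'' we use only the rapidity $y'$.
From the two directions we form the edge momenta
\begin{equation}
\label{eq:edge}
p_T^{\pm}=\frac{\sqrt{s}}{e^{\pm y}+e^{\pm y'}},
\end{equation}
where all quantities refer to the nucleon-nucleon center-of-mass frame.
If the probe was born with transverse momentum $p$, the incoming partons carried momentum fractions $x_\pm=p/p_T^\pm$.
Thus $p\le p_T^\pm$, however much energy either jet loses afterwards.

To see how this helps, imagine that the forward-moving parton always carried the same fraction $x_+$.
Then $p=x_+p_T^+$ could be read off from the jet directions in every event.
In reality $x_+$ fluctuates, so $\ln p_T^+=\ln p-\ln x_+$ is a noisy measurement of $\ln p$.
This noise comes from the incoming nucleus and is unrelated to the plasma.
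It can therefore be calibrated elsewhere and removed statistically.

Some input beyond the two inclusive spectra is necessary.
Suppose the cumulative pp spectrum falls as $p_T^{-5}$ and the plasma multiplies each jet momentum by a random factor $z$, so that $R_{\rm AA}=Q_{\rm AA}^5=\langle z^5\rangle$.
One medium has $z=2^{-1/5}$ for all jets.
Another has $z=1$ with probability $15/31$ and $z=1/2$ otherwise.
Both give $R_{\rm AA}=1/2$ at every $p_T$, yet their mean fractional losses are $13\%$ and $26\%$.
Moreover, the error of quantile matching has a definite sign.
The procedure identifies the AA jets above a threshold with an equal number of the hardest unquenched jets, and no other set of that size has as large a mean momentum.
Hence $\pTq$ overestimates their mean unquenched momentum unless the two sets coincide.

Our main result is that $y'$ supplies all of the missing information.
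Weighting events by a suitable function of $y'$ produces a heavy-ion sample whose \emph{initial} spectrum and quark/gluon composition are chosen by the analyst, and the weight does not depend on the plasma.
Rapidity has been used before to vary the spectral slope and quark fraction within quenching models~\cite{SC,PSO,FT}.
Closest to our starting point, Pablos~\cite{Pablos} noted that a large di-jet rapidity gap steepens the initial spectrum and thereby lowers $R_{\rm AA}$.
We show that this dependence can be inverted without a model.
In statistical language $y'$ is an instrumental variable~\cite{NP}, and the use of linear weights to shape a response follows Backus and Gilbert~\cite{BG}.

We now set up the calculation.
Fix $y$ and the centrality class, and write $\ell=\ln p$.
Let $J$ denote any collection of measured properties of the probe, including its reconstructed $p_T$, that does not distinguish between quark species.
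We assume the factorization of production from quenching that underlies Refs.~\cite{BDMS,QRSZ,HPW,FT}, in the form
\begin{equation}
\label{eq:fact}
\frac{\df\sigma}{\df J\,\df y'}=\sum_{f=q,g}\int\df\ell\;\sigma_f(p,y')\,K_f(J|p).
\end{equation}
Here $\sigma_f$ is the production cross-section per nucleon pair, differential in $y$, $y'$, and $\ell$.
The kernel $K_f(J|p)$ is the probability density for a parton of flavor $f$ and momentum $p$ to be reconstructed as a jet $J$.
It contains the vacuum shower, the average over path lengths, and all interactions with the plasma.
Its dependence on $J$, $p$, and $f$ is arbitrary; the content of \Eq{eq:fact} is that it does not depend on $y'$.
We keep probes above some detection threshold, and choose $p_0>0$ low enough that no jet born below $p_0$ passes it.

We take the production cross-section at leading order, with exact kinematics:
\begin{equation}
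\label{eq:LO}
\sigma_f=\frac{2\pi\alpha_s^2}{p^2}(v\vb)^2\sum_{a,b}F_a(x_+)\,F_b(x_-)\,H^f_{ab}(v),
\end{equation}
where $v=1/(1+e^{y'-y})$ and $\vb=1-v$.
The $F_a(x)=xf_a(x)$ are nuclear parton densities, evaluated like $\alpha_s$ at the scale $p$.
The $H^f_{ab}$ are the standard $2\to2$ squared matrix elements divided by $g^4$~\cite{CKR}, at $\hat t=-v\hat s$ and $\hat u=-\vb\hat s$, summed over final states whose probe is of type $f$.
We write $F_q$ for the sum over all quarks and antiquarks.

Choose $p_1$ with $p_0<p_1<\sqrt{s}/(2\cosh y)$.
For $p_0\le p\le p_1$ we impose two conditions, neither of which involves the plasma.

(i) The densities are smooth and positive for $0<x<1$, vanish for $x>1$, and behave near $x=1$ as
\begin{equation}
\label{eq:largex}
F_a(x)=(1-x)^{\beta(p)}\left[c_a(p)+O\big((1-x)^\delta\big)\right].
\end{equation}
Here $0<\delta<1$, the functions $\beta>0$ and $c_a\ge0$ are smooth, and the $c_a$ are not all zero.
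The remainder obeys a bound of the same form after any number of derivatives $p\,\partial_p$ and $(1-x)\partial_x$.
This is the usual large-$x$ form, including the running of the exponent~\cite{BNR}.

(ii) The quark-to-gluon ratios at the two ends of the allowed range of $y'$,
\begin{equation}
\label{eq:rho}
\rho_\pm(p)=\lim_{x_\pm\to1}\sigma_q/\sigma_g,
\end{equation}
are different.
This requires $y\neq0$, and we give a simple sufficient criterion below.

The precise statement is as follows.
\emph{Let $S_q(p)$ and $S_g(p)$ be any smooth functions on $p\ge p_0$ that vanish beyond some momentum smaller than $p_1$.
There is a bounded weight $w(y')$, constructed from \Eq{eq:LO} and $S_f$ alone, such that}
\begin{equation}
\label{eq:main}
\int\df y'\,w(y')\frac{\df\sigma}{\df J\,\df y'}=\sum_f\int\df\ell\;S_f(p)\,K_f(J|p)
\end{equation}
\emph{above the detection threshold, for every pair of kernels $K_q$, $K_g$.}
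The weight is in general not positive.
Since it is bounded, the weighted event count is an unbiased estimator of the right side with finite variance.
Since $S_q$ and $S_g$ are arbitrary and independent, the data determine both kernels for almost every $p$ between $p_0$ and $p_1$.
Repeating the construction with proton densities and the same $S_f$ gives a pp sample with an identical initial spectrum and flavor composition.

We now prove \Eq{eq:main}.
By \Eq{eq:fact}, it suffices to arrange
\begin{equation}
\label{eq:calib}
\int\df y'\,w(y')\,\sigma_f(p,y')=S_f(p)
\end{equation}
for both flavors and all $p\ge p_0$.
These are two equations for one function, but the range of $y'$ has two ends.
As $y'$ increases, $p_T^+$ falls and $p_T^-$ rises, and they cross at $y'=-y$ with the value $\sqrt{s}/(2\cosh y)>p_1$.
The intervals of $y'$ defined by $p_0\le p_T^+\le p_1$ and by $p_0\le p_T^-\le p_1$ are therefore disjoint.
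We set $w=0$ outside them.
Then \Eq{eq:calib} holds automatically for $p\ge p_1$, where both sides vanish.

On the two intervals, use $t=\ln p_T^\pm$ as the coordinate and collect the two pieces of the weight in a vector $w=(w_+,w_-)$.
With $\ell_i=\ln p_i$ and $S=(S_q,S_g)$, \Eq{eq:calib} becomes
\begin{equation}
\label{eq:volterra}
(Tw)(\ell)\equiv\int_\ell^{\ell_1}\df t\;T(\ell,t)\,w(t)=S(\ell)
\end{equation}
on $[\ell_0,\ell_1]$, where $T_{f\pm}=\sigma_f\,|\df y'/\df t|$.
On each interval one momentum fraction equals $e^{-\tau}$, with $\tau=t-\ell$, while the other fraction and $v$ stay away from $0$ and $1$.
Condition (i) thus gives
\begin{equation}
\label{eq:class}
\begin{split}
T(\ell,t)&=\tau^{\beta(\ell)}\left[A(\ell)+E(\ell,\tau)\right],\\
\big|\partial_\ell^{\,i}(\tau\partial_\tau)^jE\big|&\le C_{ij}\,\tau^\delta ,
\end{split}
\end{equation}
with a smooth $2\times2$ matrix $A$.
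Its entries are positive and $A_{q\pm}/A_{g\pm}=\rho_\pm$, so $A$ is invertible by condition (ii).

We solve \Eq{eq:volterra} by the classical reduction of Abel equations to equations of the second kind~\cite{GV}, adapted to a running exponent (see also \cite{Zheng}).
Pick an integer $m>1+\max\beta$, put $\theta=m-\beta$, and define
\begin{equation}
\label{eq:I}
(I\varphi)(\xi)=\int_\xi^{\ell_1}\df\ell\;(\ell-\xi)^{\theta(\ell)-1}\varphi(\ell).
\end{equation}
Substituting $\ell=\xi+u(t-\xi)$, the kernel of $IT$ is
\begin{multline}
\label{eq:L}
L(\xi,t)=(t-\xi)^m\int_0^1\df u\;u^{\theta(\ell)-1}(1-u)^{\beta(\ell)}\\
\times\left[A(\ell)+E\big(\ell,(1-u)(t-\xi)\big)\right].
\end{multline}
The running exponent has cancelled from the prefactor.
The integral of the $A$ term is smooth in $\xi$ and $t$, because derivatives of the exponents bring down only integrable powers of $\ln u$ and $\ln(1-u)$.
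At $\xi=t$ it equals $B(t)/m!$, where $B=\Gamma(\theta)\Gamma(\beta+1)A$ is invertible.
On $E$, the derivative $\partial_\xi$ acts as $(1-u)\partial_\ell-(t-\xi)^{-1}\tau\partial_\tau$.
By \Eq{eq:class}, therefore,
\begin{equation}
\label{eq:Lform}
\begin{split}
L(\xi,t)&=(t-\xi)^m\left[B(t)/m!+\widetilde E(\xi,t)\right],\\
\big|\partial_\xi^{\,j}\widetilde E\big|&\le C_j\,(t-\xi)^{\delta-j}.
\end{split}
\end{equation}
It follows that $(-\partial_\xi)^jL$ vanishes at $\xi=t$ for $j<m$ and equals $B(t)$ there for $j=m$.
The next derivative, $M=(-\partial_\xi)^{m+1}L$, has only an integrable singularity, $|B(\xi)^{-1}M(\xi,t)|\le C(t-\xi)^{\delta-1}$.
Applying $(-\partial_\xi)^{m+1}I$ to \Eq{eq:volterra} then gives
\begin{equation}
\label{eq:second}
B(\xi)w(\xi)+\int_\xi^{\ell_1}\!\df t\,M(\xi,t)w(t)=(-\partial_\xi)^{m+1}(IS)(\xi).
\end{equation}
The right side is smooth, as one sees by taking $\ell-\xi$ as the integration variable in \Eq{eq:I} and recalling that $S$ vanishes near $\ell_1$.

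Multiply \Eq{eq:second} by $B^{-1}$ and iterate.
On continuous functions, the $j$th power of the integral operator has norm at most
\begin{equation}
\label{eq:neumann}
\frac{\left[C\,\Gamma(\delta)\,(\ell_1-\ell_0)^\delta\right]^j}{\Gamma(j\delta+1)}.
\end{equation}
These bounds are summable for any $C$, so the iteration converges to the unique continuous solution $w$.
In particular, $Tw=0$ implies $w=0$, and this holds for every operator of the form in \Eq{eq:class} with $A$ invertible.

It remains to check that the solution of \Eq{eq:second} also solves \Eq{eq:volterra}.
The function $I(Tw-S)$ has vanishing derivative of order $m+1$, and it vanishes at $\ell_1$ together with its first $m$ derivatives.
It is therefore zero.
But $I$ is itself of the form in \Eq{eq:class}, with exponent $\theta-1>0$, $A=1$, and $E=\tau^{\theta(\xi+\tau)-\theta(\xi)}-1$.
This $E$ and its derivatives are of order $\tau$ up to logarithms, so they obey the required bounds.
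Hence $I$ is injective and $Tw=S$, which completes the proof.

Condition (ii) expresses a familiar property of the nucleon.
At the edge $x_+=1$ we have $v=pe^{y}/\sqrt{s}$ and $x_-=pe^{-y}/(\sqrt{s}\,\vb)$.
Let the parton at the edge be a valence quark, as counting rules predict~\cite{BNR}.
Denote by $r$, $r_1$, and $r_2$ the ratios to $F_g$, at $x_-$, of $F_q$, of the density of that quark, and of the density of its antiquark.
With five flavors, $d=1+\vb^2$, and $h=v^2+\vb^2$, \Eq{eq:LO} gives $\frac94\rho_+=\mathcal N/\mathcal D$, where
\begin{equation}
\begin{split}
\mathcal N={}&r+\frac1d\bigg[r\,\frac{v^2(1+v^2)}{\vb^2}+(1+v^2)\Big(v+\frac{9v^2}{4\vb^2}\Big)\\
&-r_1\frac{2v}{3\vb}+r_2\Big(\frac{2v\vb^2}{3}+\frac{2v^4}{3\vb}+10v^2h\Big)\bigg],\\
\mathcal D={}&1+\frac{4v^2}{9\vb}+r_2\,\frac hd\Big(\frac{32v}{27\vb}-\frac{8v^2}{3}\Big).
\end{split}
\end{equation}
For $v\le0.1$ and $r_2\le1$, we can bound each term using $r_1\le r$, $\vb\ge0.9$, $d\ge1.81$, and $h\le1$.
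This yields
\begin{equation}
\label{eq:rhobound}
(1-1.3v)\,r\le\tfrac94\rho_+\le(1+0.1v)\,r+2v.
\end{equation}
The same holds for $\rho_-$ with $y\to-y$.
Condition (ii) is met whenever the two resulting intervals do not overlap, that is, whenever $F_q/F_g$ changes appreciably between $x\approx pe^{-|y|}/\sqrt{s}$ and $x\approx pe^{|y|}/\sqrt{s}$.
For $p=150$~GeV, $|y|=1$, and $\sqrt{s}=5.02$~TeV these values are about $0.01$ and $0.08$, a range over which the quark fraction is known to rise substantially.

The general weight requires the parton densities as input.
When the contributing jets have $p\cosh y\ll\sqrt{s}$, much simpler weights suffice, and they can be calibrated with data.
For a forward partner, gluon exchange dominates and all species in the forward-moving nucleus enter through the combination $F=F_g+\frac49F_q$~\cite{CM}.
Explicitly, $v^2H^f_{ab}$ is smooth on $0\le v\le\frac12$.
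At $v=0$ it equals $\frac92\kappa_a\kappa_b$ if $b$ is of type $f$ and zero otherwise, with $\kappa_g=1$ and $\kappa_q=4/9$.
For $y'>y$ we thus have
\begin{equation}
\label{eq:regge}
\begin{split}
\sigma_f&=G_f(p)\,F(x_+)\,[1+O(v)],\\
G_f(p)&=\frac{9\pi\alpha_s^2}{p^2}\,\kappa_f\,F_f\big(pe^{-y}/\sqrt{s}\big).
\end{split}
\end{equation}
The error is uniform in $x_+$ because $F_a\le\frac94F$.
Its coefficient depends only on the ratio and logarithmic slopes of $F_q$ and $F_g$ near $x_-$.
The dependence on $y'$ is now the same for quark and gluon probes.

This suggests measuring the moments
\begin{equation}
\label{eq:Z}
Z(N)=\int_{y'>y}\df y'\left(\frac{p_T}{p_T^+}\right)^{N}\frac{\df\sigma}{\df J\,\df y'} .
\end{equation}
Define the logarithmic loss $\epsilon=\ln(p/p_T)$ and the small parameter $V=pe^y/\sqrt{s}$.
The weight in \Eq{eq:Z} is $e^{-N\epsilon}x_+^N$, and $v=V/x_+$, so $\df y'=\df x_+/(\vb x_+)$.
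The integral over the partner becomes
\begin{multline}
\label{eq:moment}
\int_{2V}^1\df x\;x^{N-1}F(x)\,[1+O(V/x)]\\
=\widetilde F(N)+O\big(V\widetilde F(N-1)\big),
\end{multline}
where $\widetilde F(N)=\int_0^1\df x\,x^{N-1}F(x)$.
The omitted region $x<2V$ contributes at most $2V\widetilde F(N-1)$.
For $N\ge2$, the momentum sum rule gives $\widetilde F(N-1)\le1$, so the error is $O(V)$.
We may evaluate $\widetilde F$ at the scale $p_T$ instead of $p$, since the relative change, $O(\alpha_s\epsilon)$, is beyond leading order.
Up to these corrections,
\begin{equation}
\label{eq:laplace}
Z(N)=\widetilde F(N)\int\df\ell\;e^{-N\epsilon}\sum_fG_f(p)\,K_f(J|p).
\end{equation}
It has long been known that $R_{\rm AA}$ samples the Laplace transform of the energy loss distribution at one point, fixed by the spectral slope~\cite{BDMS}.
In \Eq{eq:laplace} that point can be varied freely, at fixed $p_T$ and in a fixed medium.

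The factor $\widetilde F(N)$ belongs to the forward-moving nucleus alone.
It is therefore the same in proton-nucleus (pA) collisions with the nucleus moving forward, and it cancels in
\begin{equation}
\cR(N)=Z_{\rm AA}(N)/Z_{\rm pA}(N).
\end{equation}
The logarithm of a Laplace transform generates cumulants, so for $j\ge1$ and $N>2$,
\begin{equation}
\label{eq:cumulants}
(-\partial_N)^j\ln\cR(N)=\langle\epsilon^j\rangle_c^{\rm AA}-\langle\epsilon^j\rangle_c^{\rm pA}.
\end{equation}
The cumulants refer to the weighted samples at the given $J$.
The pA term accounts for the out-of-cone radiation that occurs without a plasma.
The power corrections remain $O(V)$ after differentiation, by Cauchy's estimate, since the error in \Eq{eq:moment} is analytic and $O(V)$ throughout ${\rm Re}\,N>2$.
For $j=1$,
\begin{equation}
\label{eq:mean}
\langle\epsilon\rangle^{\rm AA}-\langle\epsilon\rangle^{\rm pA}=\langle\ln p_T^+\rangle^{\rm AA}-\langle\ln p_T^+\rangle^{\rm pA}.
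\end{equation}
At equal $\sqrt{s}$, the right side equals $\langle y'\rangle^{\rm pA}-\langle y'\rangle^{\rm AA}$ to the same accuracy.
A jet that has lost energy was born harder than it looks, so its partner lies less far forward.
Unlike $Q_{\rm AA}$, these relations are insensitive to the luminosity and the number of binary collisions, and they do not mistake nuclear modifications of the parton densities for energy loss.

The same moments give explicit windows in the initial momentum.
By \Eq{eq:moment} and the binomial theorem, the weight
\begin{equation}
\label{eq:window}
w=\sum_{j=0}^k\binom kj\frac{(-1)^j}{\widetilde F(N+j)}\left(\frac{p_0}{p_T^+}\right)^{N+j},
\end{equation}
applied for $y'>y$, produces $S_f=G_f\,(p_0/p)^N(1-p_0/p)^k$, up to $O(V)$ at fixed $N$ and $k$.
The factor multiplying $G_f$ peaks at $p=p_0(1+k/N)$.
Conditions (i) and (ii) are not needed for Eqs.~\eqref{eq:regge}--\eqref{eq:window}.

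A minimal model shows the size of the improvement.
Let $G_f\propto p^{-n}$, and let the plasma multiply the vacuum jet momentum by an independent factor $z$.
The weighted sample has cumulative spectral index $\nu=n+N$.
The vacuum shower cancels in the ratio, leaving $\cR(N)\propto\langle z^{\nu}\rangle$.
Jets observed at a given $p_T$ had unquenched momenta that were larger, on average, by the factor
\begin{equation}
\label{eq:model}
\frac{\langle z^{\nu-1}\rangle}{\langle z^\nu\rangle}=\frac{\cR(N-1)}{\cR(N)},
\end{equation}
whatever the distribution of $z$.
Quantile matching applies the factor $\langle z^\nu\rangle^{-1/\nu}$ instead.
Take $\nu=5$ and the gaussian $z$ of Ref.~\cite{BMT}, with mean $0.85$ and width $0.12$.
Then $\langle z^4\rangle=0.585$ and $\langle z^5\rangle=0.535$, so quantile matching raises $p_T$ by $13\%$ where the correct amount is $9\%$.
For the two media considered earlier, which have identical $Q_{\rm AA}$, \Eq{eq:cumulants} at $\nu=5$ returns the correct mean losses of the observed jets, $\frac15\ln2$ and $\frac1{31}\ln2$.

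The statistical cost of \Eq{eq:mean} can be estimated in a similar spirit.
Take $F\propto(1-x)^4$, with $n_0$ probe jets per unit $y'$ far from the edge, and neglect the spread of $\epsilon$ relative to that of $\ln x_+$.
For large $n_0$, the variance of the weighted mean of $\ln p_T^+$ is
\begin{equation}
\frac{1}{n_0}\,\frac{\int_0^1\df x\,x^{2N-1}(1-x)^4\,(\ln x-\langle\ln x\rangle)^2}{\big[\int_0^1\df x\,x^{N-1}(1-x)^4\big]^2},
\end{equation}
where $\langle\ln x\rangle=-\sum_{j=0}^4(N+j)^{-1}$.
For $N=3$ this is $2.5/n_0$.
In this illustration, an uncertainty of $0.01$ on each term of \Eq{eq:mean} requires $n_0\approx2.5\times10^4$.

As a last application, we return to substructure and take $J=(p_T,X)$, where $X$ might be the jet mass or the groomed radius.
Nothing above required $X$ to be preserved by the medium or to migrate monotonically.
Equation~\eqref{eq:cumulants} therefore gives the mean and variance of the energy loss in each bin of the measured $X$.
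The difference of $\langle\ln p_T^+\rangle$ between two bins of $X$ at the same $p_T$ equals the difference of their $\langle\ln p\rangle$, and this comparison needs no reference collision system.
Going further, \Eq{eq:main} gives the joint distribution of $p_T$ and $X$ for quark or gluon jets born in a chosen window.
Integrating over $p_T$ counts weakly and strongly quenched jets alike, down to the detection threshold.
The fraction that falls below threshold is measured by comparing the weighted yield with $\sum_f\int\df\ell\,S_f$, and it bounds the remaining error on the probability of any bin of $X$.
The method does not determine which value of $X$ an individual jet would have had in vacuum.

These results are exact in the energy loss, but they rest on Eqs.~\eqref{eq:fact} and \eqref{eq:LO}, and we have not tested them in simulation or data.
Higher orders and errors in the nuclear densities, including any tail beyond $x=1$, change the weighted initial spectrum from $S_f$ to some $S_f+\Delta_f$.
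Since $K_f$ is a probability, the cross-section for any selection on $J$ then changes by at most $\sum_f\int_{\ell_0}^\infty\df\ell\,|\Delta_f|$, which can be assessed without a model of the plasma.
Equation~\eqref{eq:fact} neglects the deflection of the jet axes and the wake of the partner.
The latter is predicted to matter only for rapidity gaps below about one unit plus the jet radius~\cite{Pablos}, and excluding such gaps from \Eq{eq:Z} changes only the $O(V)$ term.
The partner must also be found even when it is strongly quenched.
If a cross-section $\sigma_{\rm miss}$ of probes has a lost or misidentified partner, \Eq{eq:main} is in error by at most $2\sigma_{\rm miss}\max|w|$.
Partners have been found for more than $95\%$ of leading jets above $180$~GeV at central rapidity~\cite{CMS12}, but our weights need this efficiency in the forward region.
Finally, the exact weights involve about $\beta+1$ derivatives of $S_f$ and use rare events near the kinematic edges, where nuclear densities are poorly known.
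Narrow windows and flavor separation will thus be far more demanding than the low cumulants in \Eq{eq:cumulants}.

In conclusion, the direction of the partner jet retains enough information to remove $p_T$ migration for arbitrary, non-monotonic energy loss.
Equation~\eqref{eq:main} yields heavy-ion and proton-proton samples with identical initial spectra, separately for quarks and gluons and differentially in substructure.
Equation~\eqref{eq:cumulants} measures the mean loss and its fluctuations from AA and pA data alone.
A natural first test is available in pp data, where the charged or groomed momentum of a jet can play the role of a quenched momentum whose original value is known.
It would also be valuable to compute the weights at next-to-leading order, and to optimize them for the smallest variance at a given tolerance on $\Delta_f$.

\end{document}
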